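\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}
\usepackage[headings]{fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\renewcommand{\theenumi}{\alph{enumi}}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\calE}{\mathcal E}
\newcommand{\calF}{\mathcal F}
\newcommand{\calG}{\mathcal G}
\newcommand{\calI}{\mathcal I}
\newcommand{\calP}{\mathcal P}
\newcommand{\fraka}{\mathfrak a}
\DeclareMathOperator{\HH}{H}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Syz}{Syz}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\coker}{coker}
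\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\chr}{char}

\begin{document}
\title[The first deficiency module of subcanonical varieties]{On the first
deficiency module of codimension-two subcanonical varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 13C40; Secondary: 14M10, 14F06, 13A35}

\begin{abstract}
Let $X\subseteq\PP^n$, $n\ge4$, be a subcanonical local complete intersection
of codimension two over any field, with $\omega_X=\OO_X(a_X)$, and let $d_1$ be
the least degree of a hypersurface containing $X$. Suppose that $X$ is not a
complete intersection. We show, with no stability hypothesis, that
$\HH^1(\calI_X(d_1-2))\ne0$. If $2d_1\ge a_X+n+4$, then
$\HH^1(\calI_X(d_1-3))\ne0$ as well. Both statements are sharp on $\PP^4$.
Moreover, $\HH^1_*(\calI_X)$ has no gaps, and its top degree determines the
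regularity of the associated rank-two bundle. In characteristic zero we deduce
that it is not annihilated by the $(n-2)$-th power of the homogeneous maximal
ideal.
\end{abstract}

\maketitle

\section{Introduction}

In codimension two, Hartshorne's conjecture~\cite{Har74} predicts that every
smooth subvariety $X\subseteq\PP^n_{\mathbb C}$, $n\ge7$, is a complete
intersection. Such an $X$ is subcanonical, and so, by the syzygy theorem of
Evans and Griffith~\cite{EG81}, it is a complete intersection as soon as
$\HH^1(\calI_X(j))=0$ for all $j$. One would like to know in which degrees $j$
a single vanishing is enough. For curves in $\PP^3$ this problem was studied by
Chiantini and Valabrega~\cite{CV84,CV87}. Kummini and Subramanian~\cite{KS25}
treated it in $\PP^n$, $n\ge4$, for schemes lying on a hypersurface of small
degree. Here we remove that restriction.

We work over a field $\Bbbk$, with $n\ge3$. Put $R=\Bbbk[x_0,\dots,x_n]$ and
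$R_+=(x_0,\dots,x_n)$. Throughout, $X\subseteq\PP^n$ is a local complete
intersection subscheme of codimension two that is \emph{subcanonical}, i.e.,
$\omega_X=\OO_X(a_X)$ for an integer $a_X$. Its saturated ideal $I_X$ has
minimal generators in degrees $d_1\le\dots\le d_m$, and its \emph{first
deficiency module} is $M_1(X)=\HH^1_*(\calI_X)$. The Serre correspondence
(Proposition~\ref{prop:serre}) provides a rank-two vector bundle $\calE$ and an
exact sequence
\[
0\to\OO_{\PP^n}(-(a_X+n+1))\to\calE\to\calI_X\to0.
\]

The main theorem of Kummini and Subramanian~\cite[Theorem~1.1]{KS25} says that,
for $n\ge4$, the scheme $X$ is a complete intersection if $2d_1\le a_X+n+2$ and
$\HH^1(\calI_X(j))=0$ for all $j\le d_1-2$. The inequality excludes every
stable $\calE$ except those whose first twist with a section has $c_1=1$. Our
first result shows that it is not needed, and that in almost all of the
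excluded range a stronger conclusion holds.

\begin{theorem}\label{thm:min}
Let $n\ge4$, and suppose that $X$ is not a complete intersection. Then:
\begin{enumerate}
\item\label{min:two} $\HH^1(\calI_X(d_1-2))\ne0$.
\item\label{min:three} If $2d_1\ge a_X+n+4$, then
$\HH^1(\calI_X(d_1-3))\ne0$.
\end{enumerate}
\end{theorem}

As a statement over arbitrary fields, this is optimal for $n=4$. In every
positive characteristic there are smooth surfaces $X\subseteq\PP^4$, not
complete intersections, with $2d_1=a_X+n+3$ and $\HH^1(\calI_X(j))=0$ for all
$j\le d_1-3$. The Horrocks-Mumford surface satisfies the hypothesis
of~\eqref{min:three} and has $\HH^1(\calI_X(j))=0$ for all $j\le d_1-4$.

In degrees at least $d_1-2$ we determine exactly where $M_1(X)$ is non-zero.
Write $\reg\calE$ for the Castelnuovo-Mumford regularity of $\calE$.

\begin{theorem}\label{thm:range}
Let $n\ge3$, and suppose that $X$ is not a complete intersection. Then there
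is an integer $j_1\le\min\{d_1,a_X+n+1\}-2$ such that
\[
\HH^1(\calI_X(j))\ne0\iff j_1\le j\le\reg\calE-2.
\]
In particular, $\HH^1(\calI_X(j))\ne0$ whenever $d_1-2\le j\le d_m-2$.
\end{theorem}

Under the hypothesis $2d_1\le a_X+n+2$, non-vanishing for
$d_1-2\le j\le\max\{a_X+n+2-d_1,d_3-2\}$ is~\cite[Corollary~1.4]{KS25}. On
$\PP^3$, non-vanishing up to two below the degree of the third generator of
$\Gamma_*(\calE)$ is due to Roggero and Valabrega~\cite{RV94}
(see also~\cite{VV07}), and the absence of gaps is a theorem of
Buraggina~\cite{Bur99} (see also~\cite[Theorem~5]{EG15}).

Theorem~\ref{thm:range} is deduced from a criterion that holds in every rank.
It refines the splitting criterion of~\cite{EG81}, in which the modules
$\HH^i_*(\calF)$, $1\le i\le r-1$, are required to vanish in all degrees. By a
\emph{subbundle} we mean a subsheaf, possibly zero, with locally free quotient.

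\begin{theorem}\label{thm:reg}
Let $\calF$ be a vector bundle of rank $r$ on $\PP^n$, $1\le r\le n$, such that
$\HH^i(\calF(-i))=0$ for $1\le i\le r-1$. Then:
\begin{enumerate}
\item\label{reg:sub} The global sections of $\calF$ generate a $0$-regular
subbundle of $\calF$. In particular, if they generate $\calF$ at one point,
then $\calF$ is $0$-regular.
\item\label{reg:zero} If $\HH^0(\calF)=0$, then a non-zero section of
$\calF(1)$ vanishes nowhere.
\end{enumerate}
\end{theorem}

If $X$ is $k$-Buchsbaum, then in particular $(R_+)^kM_1(X)=0$. Completing work
of Ellia and Sarti~\cite{ES99}, Kummini and Subramanian proved that smooth
$3$-Buchsbaum varieties of codimension two in $\PP^n$, $n\ge6$, are complete
intersections~\cite[Corollary~1.3]{KS25}; see~\cite{KR00} for related results
on bundles. We can allow $k$ to grow linearly with $n$.

\begin{corollary}\label{cor:buchs}
Let $\chr\Bbbk=0$ and $n\ge4$. If $(R_+)^{n-2}M_1(X)=0$, then $X$ is a complete
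intersection.
\end{corollary}

Chiantini~\cite[p.~388]{Chi06} asks whether, for $n\ge4$, complete
intersections are detected by the vanishing of $M_1(X)$ in one degree
determined by $a_X$ and $n$. This is confirmed in~\cite{KS25} when
$2d_1\le a_X+n+2$. We obtain a larger range, which contains the
Horrocks-Mumford surface.

\begin{corollary}\label{cor:chiantini}
Let $n\ge4$ and $2d_1\le a_X+n+7$, and put $j_0=\lfloor(a_X+n+1)/2\rfloor$. If
$\HH^1(\calI_X(j_0))=0$, then $X$ is a complete intersection.
\end{corollary}

Section~\ref{sec:prelim} contains preliminary material. In
Section~\ref{sec:construction} we embed $\Gamma_*(\calF)$ in a module of larger
depth, and show that the embedding kills certain Koszul homology classes. The
results stated above are proved in Section~\ref{sec:proofs}.
Section~\ref{sec:compare} relates them to the syzygy theorem and says what we
leave open. The examples that show sharpness are in Section~\ref{sec:examples}.

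\section{Preliminaries}\label{sec:prelim}

The statements in the Introduction can be checked after a field extension, so
we assume from now on that $\Bbbk$ is algebraically closed. We write
$\OO=\OO_{\PP^n}$, $V=R_1$ and $U=\Spec R\smallsetminus\{R_+\}$, and regard
Chern classes on $\PP^n$ as integers. For the following
see~\cite[Proposition~6.1]{Har74} and~\cite[Chapter~1, \S5]{OSS11}.

\begin{proposition}\label{prop:serre}
A subscheme $Z\subseteq\PP^n$ of codimension two is a local complete
intersection with $\omega_Z=\OO_Z(c-n-1)$ if and only if it is the zero scheme
of a section of a rank-two bundle $\calF$ with $c_1(\calF)=c$. In that case
there is an exact sequence $0\to\OO\to\calF\to\calI_Z(c)\to0$, we have
$\deg Z=c_2(\calF)$, and $Z$ is a complete intersection if and only if $\calF$
splits.
\end{proposition}

For a vector bundle $\calF$ put
$\alpha(\calF)=\min\{j\mid\HH^0(\calF(j))\ne0\}$. A rank-two bundle with a line
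subbundle splits. Hence, if $\calF$ has rank two and does not split, then a
non-zero section of $\calF(\alpha(\calF))$ vanishes on a non-empty scheme of
codimension two, and $c_2(\calF(\alpha(\calF)))>0$. For the bundle $\calE$
attached to $X$, the map $\Gamma_*(\calE)\to I_X$ is surjective, and
\begin{equation}\label{eq:EX}
\HH^1_*(\calE)=M_1(X),\qquad\alpha(\calE)=\min\{d_1,a_X+n+1\},\qquad
d_m\le\reg\calE .
\end{equation}

The next lemma is a weak form, for bundles, of~\cite[Proposition~2.4]{KS25}.

\begin{lemma}\label{lem:socle}
Let $\calF$ be a vector bundle and $j<\alpha(\calF)-2$. If
$\HH^1(\calF(j+1))=0$, then $\HH^1(\calF(j))=0$.
\end{lemma}

\begin{proof}
Tensoring the Euler sequence with $\calF(j)$ shows that $\HH^1(\calF(j))$ is a
quotient of $\Hom(\Omega^1(2),\calF(j+2))$. This group is zero, because
$\Omega^1(2)$ is globally generated and $\HH^0(\calF(j+2))=0$.
\end{proof}

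Let $V'\subseteq V$ be the span of $x_1,\dots,x_n$, and let $K_\bullet$, with
$K_i=\bigwedge^iV'\otimes_\Bbbk R(-i)$, be the Koszul complex on these $n$
variables. For $0\le i\le n$ put
\[
B_i=\coker(K_{i+1}\to K_i).
\]

\begin{lemma}\label{lem:split}
Let $\chr\Bbbk=p>0$ and $0\le i\le n$. There is a commutative $R$-algebra $S$
such that:
\begin{enumerate}
\item $B_i$ is a direct summand of the $R$-module $S$, and $x_0$ is a
non-zero-divisor on $S$;
\item whenever $q=p^e>N\ge0$, there is an additive map $\theta\colon S\to S$
with $\theta(x_0^N)=1$ and $\theta(s^qs')=s\,\theta(s')$ for all $s,s'\in S$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $R'=\Bbbk[x_1,\dots,x_n]$. Then $B_i=B_i'\otimes_{R'}R$, where $B_i'$ is
the $i$-th syzygy module of $\Bbbk$ over $R'$. It suffices to find a Frobenius
split $R'$-algebra $S'$ having $B_i'$ as a direct summand. Indeed, let
$\theta'$ be the $e$-th iterate of a splitting of $S'$ and put $S=S'[x_0]$. For
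$s\in S'$, define $\theta(sx_0^k)=\theta'(s)x_0^{(k-N)/q}$ if
$k\equiv N\pmod q$, and $\theta(sx_0^k)=0$ otherwise.

For $i=0$ take $S'=\Bbbk$. For $i\ge1$, let $Y$ be the variety of flags
$\ell\subseteq\Lambda\subseteq\Bbbk^n$ with $\dim\ell=1$ and $\dim\Lambda=i$,
and let $\pi\colon Y\to\PP^{n-1}$ be the first projection. Let $L_1$ and $L_2$
be the line bundles with fibres $\ell^*$ and $\det\Lambda^*$, and put
\[
S'=\bigoplus_{a,b\ge0}\HH^0(Y,L_1^a\otimes L_2^b).
\]
The part with $b=0$ is $R'$. Since $\pi_*L_2=\Omega^{i-1}_{\PP^{n-1}}(i)$, the
part with $b=1$ is $\bigoplus_{a\ge0}\HH^0(\Omega^{i-1}_{\PP^{n-1}}(i+a))$,
which is isomorphic to $B_i'$. Flag varieties are Frobenius split, by a theorem
of Mehta and Ramanathan~\cite{MR85}. A splitting of $Y$ gives a map
$\HH^0(L^p)\to\HH^0(L)$ for every line bundle $L$. These maps, extended by zero
on the bidegrees not divisible by $p$, split the Frobenius map of $S'$.
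\end{proof}

The remainder of this section is used only for Corollary~\ref{cor:buchs}. For a
bundle $\calF$, write $\PP(\calF)$ for its space of rank-one quotients. A
projective morphism with smooth source $Y$ is \emph{semismall} if, for each
$k$, the points with $k$-dimensional fibre form a set of dimension at most
$\dim Y-2k$.

\begin{proposition}\label{prop:known}
Let $\calF$ be a globally generated rank-two bundle on $\PP^n_{\mathbb C}$,
$n\ge4$.
\begin{enumerate}
\item\label{known:LP} $\HH^i(\calF(j))=0$ for $i\ge2$ and $j\ge-n$.
\item\label{known:lef} If the morphism $\PP(\calF)\to\PP(\HH^0(\calF))$ is
semismall, then $\HH^2(\calF(-n-1))=0$.
\item\label{known:Ran} Let $Z$ be a smooth variety of codimension two that is
the zero scheme of a section of $\calF$. If $k\le n-2$ and
$c_2(\calF(-j))\ne0$ for $0\le j\le k$, then $\HH^0(\calI_Z(k))=0$.
\end{enumerate}
\end{proposition}

\begin{proof}
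Part~\eqref{known:LP} is Le Potier's vanishing theorem~\cite{LP75} for the
ample bundle $\calF(j+n+1)$. For~\eqref{known:lef}, put $Y=\PP(\calF)$. Le
Potier's isomorphism~\cite{LP75} identifies
$\HH^2(\Omega^n_{\PP^n}\otimes\calF)$ with
$\HH^2(\Omega^n_Y\otimes\OO_Y(1))$. The Kodaira-Akizuki-Nakano vanishing
$\HH^b(\Omega_Y^a\otimes L)=0$ for $a+b>\dim Y$ holds whenever $L$ is the
pull-back of an ample line bundle by a semismall map; see~\cite[\S2]{dCM02}.
Here $\dim Y=n+1$. Part~\eqref{known:Ran} is due to Ran~\cite{Ran83}; it is
stated in this form in the introduction of~\cite{EF99}.
\end{proof}

The following lemma is modelled on Ein's use of the top Chern class in his
proof of the Evans-Griffith criterion~\cite{Ein85}.

\begin{lemma}\label{lem:gens}
Let $\calF$ be a rank-two bundle on $\PP^n_{\mathbb C}$ with $c_2(\calF)\ne0$
and $\HH^2(\calF(-2))=0$. Then $\HH^1(\calF)=V\cdot\HH^1(\calF(-1))$.
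\end{lemma}

\begin{proof}
Represent a class in $\HH^1(\calF)$ by a $\bar\partial$-closed form $\eta$. Let
$\nabla'+\bar\partial$ be the Chern connection of a hermitian metric on
$\calF$, with curvature $\Theta$. Then $\bar\partial\Theta=0$ and
$\Theta\wedge\eta=\bar\partial\nabla'\eta$. The entries of $\Theta$ are
$(1,1)$-forms and commute with one another, so the Cayley-Hamilton identity
shows that
\[
\det\Theta\wedge\eta=(\operatorname{tr}\Theta-\Theta)\wedge\Theta\wedge\eta
\]
is $\bar\partial$-exact. Since $c_2(\calF)\ne0$, this says that $h^2\eta=0$ in
$\HH^3(\calF\otimes\Omega^2)$, where $h\in\HH^1(\Omega^1)$ is the hyperplane
class. Up to a non-zero scalar, multiplication by $h$ is the connecting map of
\[
0\to\calF\otimes\Omega^{b+1}\to{\textstyle\bigwedge^{b+1}}V\otimes\calF(-b-1)
\to\calF\otimes\Omega^b\to0.
\]
With $b=1$ we see that $h\eta$ comes from
$\bigwedge^2V\otimes\HH^2(\calF(-2))=0$. Hence $h\eta=0$, and with $b=0$ we see
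that $\eta$ comes from $V\otimes\HH^1(\calF(-1))$.
\end{proof}

\section{A construction}\label{sec:construction}

We begin by killing the first $r-1$ cohomology modules of a bundle, following
Horrocks~\cite{Hor64}. Write $\Syz_a(H)$ for the $a$-th syzygy module in the
minimal graded free resolution of a graded $R$-module $H$.

\begin{lemma}\label{lem:P}
Let $\calF$ be a vector bundle on $\PP^n$, let $M=\Gamma_*(\calF)$, and let
$1\le r\le n$. There is an exact sequence
\[
0\to M\to P\to Q\to0
\]
of finitely generated graded $R$-modules, locally free on $U$, such that
$\pd P\le n-r$ and $Q$ has a filtration with quotients
$\Syz_a(\HH^a_*(\calF))$, $1\le a\le r-1$.
\end{lemma}

\begin{proof}
We construct $M=P_0\subseteq P_1\subseteq\dots\subseteq P_{r-1}$ with
$\depth P_a\ge a+2$ and $\HH^j_{R_+}(P_a)=\HH^{j-1}_*(\calF)$ for
$a+2\le j\le n$. Suppose that $P_{a-1}$ has been constructed and $a\le r-1$.
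The module $H=\HH^a_*(\calF)=\HH^{a+1}_{R_+}(P_{a-1})$ has finite length. For
$j\le n$, the module $\HH^j_{R_+}(\Syz_a(H))$ is $H$ if $j=a$, and is zero
otherwise. Since $\depth P_{a-1}\ge a+1$, we have
\[
\Ext^1_R(\Syz_a(H),P_{a-1})\simeq\Ext^{a+1}_R(H,P_{a-1})
\simeq\Hom_R(H,\HH^{a+1}_{R_+}(P_{a-1})).
\]
Up to sign, this sends an extension to its connecting map in local cohomology.
Let $P_a$ be the extension corresponding to the identity of $H$. The long exact
sequence shows that it has the required properties. Put $P=P_{r-1}$; then
$\pd P\le n-r$ by the Auslander-Buchsbaum formula.
\end{proof}

The next proposition is the main step. Its method comes from the tight closure
proofs of the syzygy theorem and of the vanishing theorem for maps of Tor, due
to Hochster and Huneke~\cite{HH90,HH93}. We apply that method to the algebras
of Lemma~\ref{lem:split}.

\begin{proposition}\label{prop:vanish}
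Let $\phi\colon M\to P$ be a map of finitely generated graded $R$-modules that
are locally free on $U$. Suppose that $M$ has rank $r$, $1\le r\le n$, and that
$\pd P\le n-r$. Then, for $0\le i\le n$, the map
$M\otimes_RB_i\to P\otimes_RB_i$ is zero on $\HH^0_{R_+}(M\otimes_RB_i)$.
\end{proposition}

\begin{proof}
Assume first that $\chr\Bbbk=p>0$. Let $m_1,\dots,m_s$ generate $M$, and put
\[
T=R[t_1,\dots,t_s],\qquad
\fraka=\Big(\sum_j\lambda(m_j)t_j\;\Big|\;\lambda\in\Hom_R(M,R)\Big)
\subseteq T,\qquad A=T/\fraka .
\]

\underline{Step 1}: \emph{Some power $x_0^{N_0}$ annihilates $\HH^k_{R_+}(A)$
for $0\le k\le n-r$.}
For $k=0$ this holds because $A$ is noetherian, so let $k\ge1$. Put
$U'=U\times\mathbb A^s$. Since $\HH^j_{R_+}(T)=0$ for $j\le n$, we have
\[
\HH^k_{R_+}(A)=\HH^{k+1}_{R_+}(\fraka)=\HH^k(U',\widetilde\fraka).
\]
On $U'$, the ideal $\fraka$ defines the zero scheme of the section
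$\tau=\sum m_j\otimes t_j$ of the pull-back of $\widetilde M$. This zero scheme
is the total space of the kernel of $\OO_U^s\to\widetilde M|_U$, which has
codimension $r$. Thus the Koszul complex of $\tau$ resolves $\widetilde\fraka$
on $U'$. It follows that $\HH^k(U',\widetilde\fraka)$ has a finite filtration
whose quotients are subquotients of
\[
\HH^{k+l-1}\big(U,{\textstyle\bigwedge^l}\widetilde M^*\big)\otimes_RT,
\qquad 1\le l\le r.
\]
As $1\le k+l-1\le n-1$, the first factor is an intermediate cohomology module
of a vector bundle on $\PP^n$, and has finite length. This proves Step~1. Put
$N=(n-r+1)N_0$.

\underline{Step 2}: \emph{If $P'$ is locally free on $U$ and has a finite free
resolution $G_\bullet$ of length at most $n-r$, then $x_0^N$ annihilates
$\HH^0_{R_+}(P'\otimes_RA)$.}
The modules $\Tor_k^R(P',A)$, $k>0$, are $R_+$-torsion. Hence
$\HH^0_{R_+}(P'\otimes_RA)$ is the zeroth local hypercohomology of
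$G_\bullet\otimes_RA$. The latter has a filtration whose quotients are
subquotients of $G_k\otimes_R\HH^k_{R_+}(A)$, $0\le k\le n-r$. Now use Step~1.

\underline{Step 3}:
Choose $q=p^e>N$. For an $R$-algebra $C$, let $F^e_*C$ denote $C$ with $f\in R$
acting as multiplication by $f^q$. There is an isomorphism of $A$-modules
$P\otimes_RF^e_*A\simeq F^{e*}P\otimes_RA$, where $F^{e*}P$ is the Frobenius
pull-back of $P$ and $A$ acts on the right-hand factors by ordinary
multiplication. The Frobenius map of $R$ is flat, so Step~2 applies to
$F^{e*}P$.

The image of $\tau$ in $M\otimes_RA$ vanishes over $U$. Therefore
$\sum\phi(m_j)\otimes t_j\in P\otimes_RA$ is $R_+$-torsion, and so is its image
$\sum\phi(m_j)\otimes t_j^q$ in $P\otimes_RF^e_*A$. By Step~2,
\begin{equation}\label{eq:tight}
\sum_j\phi(m_j)\otimes x_0^Nt_j^q=0\quad\text{in }P\otimes_RF^e_*A.
\end{equation}

Take $S$ and $\theta$ from Lemma~\ref{lem:split}. Since $B_i$ is a direct
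summand of $S$, it suffices to show that every $R_+$-torsion element
$u=\sum m_j\otimes s_j$ of $M\otimes_RS$ maps to zero in $P\otimes_RS$. For
$\lambda\in\Hom_R(M,R)$, the element $\sum\lambda(m_j)s_j$ of $S$ is
annihilated by a power of $x_0$, so it is zero. Hence $t_j\mapsto s_j$ defines
a map of $R$-algebras $A\to S$. Apply this map to~\eqref{eq:tight}, followed by
the $R$-linear map $\theta\colon F^e_*S\to S$. We obtain
$\sum\phi(m_j)\otimes s_j=0$, as required.

Now let $\chr\Bbbk=0$. Suppose that $u\in M\otimes_RB_i$ satisfies
$(R_+)^ku=0$ and has non-zero image $v\in P\otimes_RB_i$. These data, and a
free resolution of $P$ of length at most $n-r$, have models over a finitely
generated $\mathbb Z$-subalgebra $D$ of $\Bbbk$. By generic freeness, after
inverting one element of $D$ we may assume the following: the models of $M$ and
$P$ are locally free off $V(R_+)$; the resolution stays exact on all fibres;
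and the submodule generated by $v$ and the quotient by it are free
$D$-modules. Base change to the algebraic closure of the residue field at a
maximal ideal of $D$ then gives a counterexample in positive characteristic,
which is impossible.
\end{proof}

\section{Proofs}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:reg}]
Let $0\to M\to P\to Q\to0$ be as in Lemma~\ref{lem:P}, and let
$\partial\colon\bigwedge^iV\otimes M_j\to\bigwedge^{i-1}V\otimes M_{j+1}$ be
the Koszul differential. Fix a closed point $z\in\PP^n$, and choose coordinates
in which $z$ is defined by $x_1,\dots,x_n$.

\emph{Claim. Let $0\le i\le n$ and $w\in\bigwedge^iV'\otimes M_1$. Suppose that
$\partial w=0$ if $i\ge1$, and that $w(z)=0$ if $i=0$. Then $w=\partial\mu$ for
some $\mu\in\bigwedge^{i+1}V'\otimes M_0$.}

Over $U$, the complex $K_\bullet\otimes_RM$ resolves $M/V'M$, so $w$ is locally
a boundary there. In other words, the class of $w$ in $B_i\otimes_RM$ is
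$R_+$-torsion. By Proposition~\ref{prop:vanish}, $w$ is a boundary in
$K_\bullet\otimes_RP$. Hence its class in $\HH_i(K_\bullet\otimes_RM)_{i+1}$
comes from $\HH_{i+1}(K_\bullet\otimes_RQ)_{i+1}$. For $1\le a\le r-1$, the
space
\[
\HH_{i+1}\big(K_\bullet\otimes_R\Syz_a(\HH^a_*(\calF))\big)_{i+1}\simeq
\HH_{i+1+a}\big(K_\bullet\otimes_R\HH^a_*(\calF)\big)_{i+1}
\]
is a subquotient of $\bigwedge^{i+1+a}V'\otimes\HH^a(\calF(-a))=0$. Therefore
$\HH_{i+1}(K_\bullet\otimes_RQ)_{i+1}=0$, and the claim follows.

Since $z$ is arbitrary, the case $i=0$ of the claim
proves~\eqref{reg:zero}.

For~\eqref{reg:sub}, let $W_i$ be the kernel of $\partial$ on
$\bigwedge^iV\otimes M_0$. Thus $W_0=\HH^0(\calF)$, and $W_{n+1}=0$ because $M$
is torsion-free. The Koszul maps
$\bigwedge^iV\otimes\OO(-i)\to\bigwedge^{i-1}V\otimes\OO(-i+1)$, tensored with
$M_0$, anticommute with $\partial$. So they restrict to a complex
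\begin{equation}\label{eq:linear}
0\to W_n\otimes\OO(-n)\to\dots\to W_1\otimes\OO(-1)\to W_0\otimes\OO\to\calF .
\end{equation}
On the fibres at $z$, the map $W_i\to W_{i-1}$ is the contraction $\iota$
determined by $\iota(x_0)=1$ and $\iota(V')=0$.

Let $\kappa\in W_i$ be a cycle in the fibre of~\eqref{eq:linear} at $z$. This
means that $\kappa\in\bigwedge^iV'\otimes M_0$ if $i\ge1$, and that
$\kappa(z)=0$ if $i=0$. Let $w=x_0\kappa\in\bigwedge^iV'\otimes M_1$, where
$x_0$ multiplies the second factor. The claim applies to $w$ and gives
$\mu\in\bigwedge^{i+1}V'\otimes M_0$ with $\partial\mu=x_0\kappa$. Then
\[
\partial(x_0\wedge\kappa-\mu)=x_0\kappa-x_0\wedge\partial\kappa-\partial\mu=0
\quad\text{and}\quad\iota(x_0\wedge\kappa-\mu)=\kappa .
\]
So $\kappa\in\iota(W_{i+1})$.

We have shown that every fibre of~\eqref{eq:linear} is exact at each $W_i$.
Working from the left, we find that all the maps in~\eqref{eq:linear} have
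constant rank. Hence the image of $W_0\otimes\OO$ is a subbundle of $\calF$,
resolved by the bundles $W_i\otimes\OO(-i)$. A sheaf with such a resolution is
$0$-regular.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:range}]
Put $\alpha=\alpha(\calE)$. Suppose that $j\ge\alpha-2$ and
$\HH^1(\calE(j))=0$. Theorem~\ref{thm:reg} applies to $\calF=\calE(j+1)$, and
$\HH^0(\calF(1))\ne0$. If the subbundle generated by $\HH^0(\calF)$ had rank
one, then $\calE$ would split. If it were zero, then $\calF(1)$ would have a
nowhere vanishing section, and again $\calE$ would split. So it is all of
$\calF$. Thus $\calF$ is $0$-regular, i.e., $j\ge\reg\calE-1$. Conversely,
$\HH^1(\calE(j))=0$ for all $j\ge\reg\calE-1$.

Hence, for $j\ge\alpha-2$, we have $\HH^1(\calE(j))\ne0$ exactly when
$j\le\reg\calE-2$. This includes $j=\alpha-2$, since $\alpha\le\reg\calE$. By
Lemma~\ref{lem:socle} there is no gap below $\alpha-2$. The theorem now follows
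from~\eqref{eq:EX}.
\end{proof}

For Theorem~\ref{thm:min}\eqref{min:three} we study, as is done
in~\cite[\S3]{KS25}, the zero scheme of a section of least degree. We show that
one more vanishing forces its support to be a linear space.

\begin{proposition}\label{prop:three}
Let $\calF$ be a rank-two bundle on $\PP^n$, $n\ge4$, with $\alpha(\calF)=0$
and $\HH^1(\calF(-3))=0$. Then $c_1(\calF)\le2$.
\end{proposition}

\begin{proof}
In characteristic zero, the hypotheses and $c_1(\calF)$ are preserved by
reduction to a general closed fibre of a model over a finitely generated
$\mathbb Z$-algebra. So we may assume that $\chr\Bbbk=p>0$. If $\calF$ splits,
then $c_1(\calF)\le0$. Otherwise, a non-zero $\xi\in\HH^0(\calF)$ vanishes on a
local complete intersection $Z$ of dimension $n-2$. Since $n\ge4$, any two
components of $Z$ meet, so $\Pi:=Z_{\mathrm{red}}$ is connected.

\underline{Step 1}: \emph{$\Pi$ is a linear space.}
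By Lemma~\ref{lem:socle}, $\HH^1(\calF(j))=0$ for all $j\le-3$. Hence
$\Syz_1(\HH^1_*(\calF))$ is zero in degrees at most $-2$, and so is the module
$P$ given by Lemma~\ref{lem:P} with $r=2$. Let $(G_\bullet,\delta)$ be the
minimal graded free resolution of $P$. Then $G_k$ is generated in degrees at
least $k-1$, and $G_k=0$ for $k>n-2$. Write $\calG_k$ and $\calP$ for the
associated sheaves, and note that $\calF$ is a subbundle of $\calP$. Choose
$g\in(G_0)_0$ mapping to $\xi$.

Let $\psi\colon Z\to\PP^n$ be the inclusion followed by the $e$-th power of the
absolute Frobenius map, and put $q=p^e$. As $\calP$ is locally free,
$\psi^*\calG_\bullet$ resolves $\psi^*\calP$. For $k\ge1$, the sheaf
$\psi^*\calG_{k+1}$ is a sum of sheaves $\OO_Z(-qj)$ with $j\ge1$, and it is
zero if $k\ge n-2$. Since $Z$ is Cohen-Macaulay of pure dimension $n-2$, Serre
duality and Serre vanishing give, for $e\gg0$,
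\[
\HH^k(Z,\psi^*\calG_{k+1})=0\quad\text{for all }k\ge1.
\]
Fix such an $e$. Then the sequence
$\HH^0(\psi^*\calG_1)\to\HH^0(\psi^*\calG_0)\to\HH^0(\psi^*\calP)$ is exact.
As $\psi^*\xi=0$, the section $\psi^*g$ is the image of some
$\beta\in\HH^0(\psi^*\calG_1)$.

Now restrict to $\Pi$. The module $G_1$ is generated in non-negative degrees,
while $\HH^0(\OO_\Pi)=\Bbbk$ and $\HH^0(\OO_\Pi(-j))=0$ for $j>0$. Since
$\Bbbk$ is perfect, $\beta|_\Pi=(\psi^*b)|_\Pi$ for some $b\in(G_1)_0$. Put
$g'=g-\delta b$. The $q$-th powers of the coordinates of $g'$ vanish on $\Pi$,
and hence so do the coordinates themselves. On the other hand, $g'$ maps to
$\xi$, so $\xi$ vanishes wherever $g'$ does. Thus $\Pi$ is the common zero set
of the coordinates of $g'$. These are forms of degree at most one, because
$G_0$ is generated in degrees at least $-1$. This proves Step~1.

\underline{Step 2}:
Let $\pi\colon Y\to\PP^n$ be the blow-up along $\Pi$. Its exceptional divisor
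is $D=\Pi\times\PP^1$, where $\PP^1$ is the pencil of hyperplanes containing
$\Pi$. Dividing $\pi^*\xi$ by the equation of $D$ gives a section $\xi'$ of
$\pi^*\calF(-D)$, whose zero scheme $Z'$ is supported in $D$.

On the strict transform of a hyperplane $H\supseteq\Pi$, the section $\xi'$
restricts to a non-zero section of $\calF|_H(-1)$. We have
$\HH^0(\calF|_H(-2))=0$, since $\HH^0(\calF(-2))=\HH^1(\calF(-3))=0$. So this
section does not vanish along all of $\Pi$. Therefore $Z'$ contains none of the
divisors $\Pi\times\{H\}$ of $D$. In particular, $Z'$ is empty or of pure
codimension two in $Y$. Write its cycle as $\sum\mu_iZ_i$, where $\mu_i>0$ and
$Z_i$ is a prime divisor of $\Pi\times\PP^1$, of bidegree $(a_i,b_i)$.

We have just seen that $a_i\ge1$. For general $z\in\Pi$, the restriction of
$\xi'$ to $\{z\}\times\PP^1$ is a non-zero section of
$\OO_{\PP^1}(1)^{\oplus2}$, so $b_i\le1$. Let $h$ be the pull-back of the
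hyperplane class, and put $\ell=h-D$ and $c_k=c_k(\calF)$. The classes $h$ and
$\ell$ restrict to the hyperplane classes of the two factors of $D$, and
$[Z']=c_2h^2-c_1hD+D^2$. Hence
\[
c_2-1=[Z']\cdot h^{n-2}=\sum\mu_ib_i\le\sum\mu_ia_i
=[Z']\cdot h^{n-3}\ell=c_2-c_1+1,
\]
and so $c_1\le2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:min}]
Part~\eqref{min:two} is contained in Theorem~\ref{thm:range}, and so is
part~\eqref{min:three} when $d_1>a_X+n+1$. If $d_1\le a_X+n+1$, then
$\calF=\calE(d_1)$ has $\alpha(\calF)=0$ and $c_1(\calF)=2d_1-(a_X+n+1)\ge3$.
Proposition~\ref{prop:three} gives $\HH^1(\calE(d_1-3))\ne0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:buchs}]
By the Lefschetz principle we may take $\Bbbk=\mathbb C$. Suppose that $X$ is
not a complete intersection. Put $\calF=\calE(\reg\calE)$ and $c=c_1(\calF)$.
Then $\calF$ is $0$-regular and does not split, and $\HH^1(\calF(-2))\ne0$ by
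Theorem~\ref{thm:range}.

\underline{Step 1}: \emph{$\HH^2(\calF(j))=0$ for $j\ge-n-1$.}
By Proposition~\ref{prop:known}\eqref{known:LP}, only $j=-n-1$ needs proof. Let
$Y=\PP(\calF)$, and consider $\varphi\colon Y\to\PP(\HH^0(\calF))$. Being
$0$-regular, $\calF$ is the cokernel of a matrix of linear forms
$\OO(-1)^{\oplus s}\to\HH^0(\calF)\otimes\OO$. So each non-empty fibre of
$\varphi$ projects isomorphically onto a linear subspace $L\subseteq\PP^n$, and
$\calF|_L$ has a trivial quotient of rank one. If $\dim L\ge2$, then $\calF$
splits on a plane, and hence on $\PP^n$ by Horrocks'
theorem~\cite[Chapter~1, Theorem~2.3.2]{OSS11}. Thus the fibres are points or
lines.

If $\varphi$ is generically finite, the one-dimensional fibres sweep out a set
of dimension at most $n$, whose image has dimension at most $n-1=\dim Y-2$. So
$\varphi$ is semismall, and Proposition~\ref{prop:known}\eqref{known:lef}
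applies. Otherwise, a general fibre is a line with trivial normal bundle, on
which $\omega_Y=\OO_Y(-2)\otimes\OO(c-n-1)$ has degree $-2$. Then $c=n-1$, and
$\HH^2(\calF(-n-1))$ is dual to $\HH^{n-2}(\calF^*)=\HH^{n-2}(\calF(1-n))$.
This is zero by Proposition~\ref{prop:known}\eqref{known:LP}, since $n\ge4$.

\underline{Step 2}: \emph{$c_2(\calF(-j))\ne0$ for $2\le j\le n-1$.}
If not, then $c_2(\calF(t))=(t+r_1)(t+r_2)$ for integers $r_1\ge r_2$ with
$r_1\ge2$ and $r_2\le n-1$. By Proposition~\ref{prop:known}\eqref{known:LP} and
the Riemann-Roch theorem,
\[
\dim\HH^0(\calF(-r_2))\ge\chi(\calF(-r_2))=\chi(\OO(r_1-r_2))+\chi(\OO)>0.
\]
So $\alpha:=\alpha(\calF)\le-r_2$. As $c_2(\calF(\alpha))>0$, it follows that
$\alpha<-r_1<0$. The zero scheme $Z$ of a general section of $\calF$ is a
smooth variety of codimension two, and a non-zero section of $\calF(\alpha)$
gives a non-zero section of $\calI_Z(k)$, where $k=r_1+r_2+\alpha$. Since
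$k<r_2\le n-1$, this contradicts
Proposition~\ref{prop:known}\eqref{known:Ran}.

By the two steps, Lemma~\ref{lem:gens} applies to $\calF(-j)$ for
$2\le j\le n-1$. Therefore
\[
R_{n-2}\cdot\HH^1(\calF(-n))=\HH^1(\calF(-2))\ne0,
\]
and $(R_+)^{n-2}M_1(X)\ne0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:chiantini}]
The hypothesis says that $d_1\le j_0+3$. Suppose that $X$ is not a complete
intersection. If $d_1=j_0+3$, then $2d_1\ge a_X+n+6$, and
Theorem~\ref{thm:min}\eqref{min:three} is contradicted. So $j_0\ge d_1-2$, and
$\calF=\calE(j_0+1)$ is $0$-regular by Theorem~\ref{thm:range}. Here
$c:=c_1(\calF)\le2$ and $\alpha:=\alpha(\calF)\le0$.

Let $Z$ be the zero scheme of a non-zero section of $\calF(\alpha)$. It is not
a complete intersection, and $\calI_Z(c+\alpha)$ is globally generated, being a
quotient of $\calF$. This forces $c=2$, $\alpha=0$ and $\deg Z\in\{2,3\}$. The
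restriction of $\calF(-1)$ to a $\PP^4$ then has $c_1=0$ and $c_2\in\{1,2\}$.
By the Riemann-Roch theorem (see~\cite[\S5]{KS25}), its Euler characteristic is
$2+c_2(c_2-35)/12$. This is not an integer, a contradiction.
\end{proof}

\section{Comparison with earlier results}\label{sec:compare}

Theorem~\ref{thm:reg} contains the splitting criterion of Evans and Griffith.
If $\HH^i_*(\calF)=0$ for $1\le i\le r-1$, then part~\eqref{reg:zero}, applied
to $\calF(\alpha(\calF)-1)$, gives a line subbundle, and one concludes by
induction on $r$.

In the other direction, part~\eqref{reg:zero}, and with it
Theorem~\ref{thm:min}\eqref{min:two} when $d_1\le a_X+n+1$, can also be derived
from Lemma~\ref{lem:P} and the order ideal theorem underlying~\cite{EG81}.
Indeed, the section in question remains a minimal generator of the $(r+1)$-th
syzygy module $P$, so its order ideal has height greater than $r$.
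Part~\eqref{reg:sub} uses the higher Koszul homology, i.e., the cases $i\ge1$
of Proposition~\ref{prop:vanish}. It is this part that excludes gaps in
$M_1(X)$ and identifies its top degree.

Since the range in Theorem~\ref{thm:range} is exact, no further splitting
criterion can come from a single vanishing in a degree $j\ge d_1-2$. In lower
degrees our results are less complete. We do not decide whether the degrees in
Theorem~\ref{thm:min} can be lowered when $n\ge5$, or whether the inequality in
part~\eqref{min:three} is needed in characteristic zero. Nor do we answer
Chiantini's question when $2d_1>a_X+n+7$.

\section{The Horrocks-Mumford bundle and examples in positive characteristic}
\label{sec:examples}

Let $X\subseteq\PP^4_{\mathbb C}$ be the abelian surface defined by a general
section of the Horrocks-Mumford bundle. Then $a_X=0$ and $d_1=5$, and
by~\cite[p.~74]{HM73} the module $M_1(X)$ is non-zero exactly in degrees
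$2,3,4,5$. Both Theorem~\ref{thm:min}\eqref{min:three} and
Corollary~\ref{cor:chiantini} apply to $X$, with $d_1-3=j_0=2$. So neither of
these degrees can be lowered.

The next proposition shows that $d_1-2$ cannot be replaced by $d_1-3$ in
Theorem~\ref{thm:min}\eqref{min:two}, even in the range considered
in~\cite{KS25} (take $s\ge2$). It also shows that the inequality in
Theorem~\ref{thm:min}\eqref{min:three} cannot be weakened (take $s=1$). The
construction rests on the Frobenius identity used by Kumar~\cite{Kum97}; see
also~\cite{KPR02}. We do not claim that the bundles are new.

\begin{proposition}\label{prop:example}
Let $\chr\Bbbk=p>0$ and $s\ge1$, and put $c=2-(s-1)(p^2-1)$. There is a smooth
subcanonical surface $X\subseteq\PP^4$, not a complete intersection, such that
$2d_1=a_X+5+c$ and $\HH^1(\calI_X(j))=0$ for all $j\le d_1-3$.
\end{proposition}

\begin{proof}
Write $x=x_0$, $y=x_1$, $u=x_2^s$, $v=x_3^s$ and $w=x_4^{(s-1)(p+1)+2}$, and
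consider the forms
\[
f=ux+vy,\qquad g_1=wx^p+v^pf,\qquad g_2=wy^p-u^pf.
\]
We have $u^pg_1+v^pg_2=wf^p$. Substituting this into $wg_2^p$ and $wg_1^p$
gives
\begin{equation}\label{eq:glue}
w^{p+1}y^{p^2}\equiv u^{p^2+p}g_1\pmod{g_2},\qquad
w^{p+1}x^{p^2}\equiv-v^{p^2+p}g_2\pmod{g_1}.
\end{equation}
The open sets $\{w\ne0\}$, $\{u\ne0\}$ and $\{v\ne0\}$ cover the plane
$\Pi=\{x=y=0\}$. On them take, respectively, the ideals
\[
(g_1,g_2),\qquad(y^{p^2},g_2),\qquad(x^{p^2},g_1).
\]
Each has radical $(x,y)$ on its open set. So each is a complete intersection,
modulo which $x_4$ is a non-zero-divisor. By~\eqref{eq:glue} they agree
wherever $w\ne0$, and hence on all overlaps. They therefore define a local
complete intersection $Z\subseteq\PP^4$ supported on $\Pi$. In the same way,
\eqref{eq:glue} shows that the expressions
\[
\frac{g_1\wedge g_2}{w^{p+1}},\qquad\frac{y^{p^2}\wedge g_2}{u^{p^2+p}},\qquad
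\frac{x^{p^2}\wedge g_1}{v^{p^2+p}},
\]
all of degree $c$, glue to a nowhere vanishing section of
$\det(\calI_Z/\calI_Z^2)(c)$. Thus $\omega_Z=\OO_Z(c-5)$, and
Proposition~\ref{prop:serre} gives a bundle $\calF$ and an exact sequence
$0\to\OO\to\calF\to\calI_Z(c)\to0$.

In the hyperplane $x_4=0$, the surface $f=0$ has degree $s+1$ and is smooth
along the line $L=\{x=y=0\}$, so $L^2=1-s$ on it. The local equations show that
$C=Z\cap\{x_4=0\}$ is the divisor $p^2L$ on this surface. Hence $\OO_C$ has a
filtration with quotients $\OO_L(i(s-1))$, $0\le i\le p^2-1$, and
$\HH^0(\OO_C(j))=0$ for $j\le c-3$. For such $j$, multiplication by $x_4$ is
therefore an isomorphism $\HH^0(\OO_Z(j-1))\to\HH^0(\OO_Z(j))$. These spaces
vanish for $j\ll0$, so they vanish for all $j\le c-3$. Consequently
\[
\HH^1(\calF(j))=\HH^1(\calI_Z(c+j))=0\quad\text{for }j\le-3.
\]

Next, $\HH^0(\calF(-1))=\HH^0(\calI_Z(c-1))=0$. This is clear if $s\ge2$. If
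$s=1$, it holds because $C$ is a divisor of type $(p^2,0)$ on a smooth quadric,
and so lies in no plane. Thus $\alpha(\calF)=0$. The bundle $\calF$ does not
split, since a section of least degree of a split bundle has no zeros.

For $l\gg0$, a general section of $\calF(l)$ vanishes on a smooth surface
$X$~\cite{Kle69}. For this surface, $\calE=\calF(-c-l)$, $a_X+5=c+2l$ and
$d_1=c+l$. So $2d_1=a_X+5+c$ and $\HH^1(\calI_X(d_1+j))=\HH^1(\calF(j))$ for
all $j$, which proves the proposition.
\end{proof}

\end{document}
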